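\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\title{Uniformization of M\"obius Dimers on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affolter and M\"uhlhoff attach M\"obius invariant dimer weights to bipartite circle patterns. We solve the inverse problem on closed surfaces of genus at least two, where the holonomy is part of the unknown. For a nondegenerate graph whose Newton polytope has an interior lattice point, all positive face weights are realized by circle patterns with quasi-Fuchsian holonomy and convex t-embedding. Every nondegenerate graph has a finite cover with such a point. Each interior lattice point contributes an annulus of patterns, bounded by a circle of Fuchsian solutions which is an analogue of an oval of a Harnack curve. The face weights and one point at infinity are global coordinates on these Fuchsian solutions, and each of them determines an equivariant t-embedding onto the whole plane.
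\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex t-embedding} of a bipartite graph $H$ is a tiling by convex polygons, dual to $H$, whose vertices are the centers of a circle pattern. Its edge lengths define a dimer model on $H$ \cite{Aff,KLRR,CLR1}. To use this geometry for a given dimer model, one has to recover the pattern from the weights. Kenyon, Lam, Ramassamy and Russkikh did so for the torus and for quadrilaterals \cite{KLRR}, and Galashin for the disk \cite{Gal1,Gal2}. Basok, Laslier and Russkikh construct t-embeddings of planar graphs from T-graphs \cite{BLR}. On the torus the answer rests on the spectral curve. This is a Harnack curve, with one oval (possibly reduced to a point) for each interior lattice point of the Newton polygon \cite{KOS,KO}.

In higher genus the holonomy of a circle pattern does not preserve the Euclidean weights. Affolter and M\"uhlhoff \cite{AM} removed this obstacle by introducing \emph{M\"obius face weights}, which live on a second graph $G$. They observed that these include the shear coordinates of a punctured surface \cite{Pen}, and asked whether dimer weights parametrize punctured surfaces with circle patterns in general. Circle patterns in higher genus have been studied with prescribed intersection angles \cite{BS,KMT}, but we know of no existence theorem for prescribed dimer weights.

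We prove such a theorem for closed surfaces of every genus $g\ge2$ (Theorem~\ref{thm:main}). Let $H$ be nondegenerate and let $m$ be an interior lattice point of its Newton polytope. Then \emph{all} positive face weights on $G$ are the M\"obius weights of a circle pattern which is invariant under a quasi-Fuchsian group and has a convex t-embedding. These patterns form holomorphic annuli. At one end of such an annulus the group becomes Fuchsian and all circles tend to its limit circle. We call the limits \emph{ideal patterns}. Those belonging to $m$ form a space $\cP_m$ which fibers over Teichm\"uller space, and we obtain a homeomorphism
\begin{equation*}
 \cP_m\;\cong\;\{\text{positive face weights on }G\}\times\mathbb S^1 .
\end{equation*}
Thus $m$, the weights and one point at infinity determine a hyperbolic structure. This is a counterpart of shear coordinates for closed surfaces. For fixed weights we get one circle of Fuchsian solutions for each $m$, as for a Harnack curve. The tangent vectors of this circle turn out to be Lorentz lifts \cite{CLR2} of t-embeddings that fill the plane.

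The proof is by the continuity method. We determine the topology of $\cP_m$ in Section~\ref{sec:slopes} and show in Section~\ref{sec:compact} that the face weights are a proper map. In Section~\ref{sec:ovals} we show that this map is a submersion, by propagating a positivity property. The first point with this property is found as a critical point of the map obtained by exchanging $G$ and $H$, which has to exist for topological reasons. Sections~\ref{sec:lorentz} and~\ref{sec:qf} construct the t-embeddings and the circle patterns, and Section~\ref{sec:examples} gives examples. We do not classify the circle patterns far from the ideal ones, and we treat neither boundary lattice points nor punctures.

\section{Dimers and circle patterns on surfaces}

\subsection{Bicolored triangulations}

Let $S$ be a closed oriented surface of genus $g\ge2$ with fundamental group $\Gamma$. A tilde denotes the lift to the universal cover. Let $T$ be a smooth triangulation of $S$, not necessarily simplicial, whose triangles are colored blue and red. Its vertices are called white and form the set $W$. Following \cite{AM}, the graph $G$ joins the center of each blue triangle to its three corners, and $H$ does the same for the red triangles.

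We assume that all faces of $G$ and $H$ are disks. Then each face of $\wt H$ contains a \emph{blue polygon}, which is either a tree of blue triangles glued along edges or a single edge between two red triangles. Likewise each face of $\wt G$ contains a \emph{red polygon}. We call the faces of the dual $\wt H^*$ white and red \emph{tiles}. Red tiles are triangles. A white vertex of degree two in $H$ gives a \emph{bigon}; in \cite{AM} such vertices serve to encode red vertices of higher degree.

\begin{definition}\label{def:nondeg}
The graph $H$ is \emph{nondegenerate} if the following hold.
\begin{enumerate}
\item[(a)] Every edge of $H$ lies in a perfect matching.
\item[(b)] Every finite nonempty set $A$ of vertices of $\wt H$ of one color has at least $|A|+2$ neighbors. If $A$ consists of white vertices of degree two, $|A|+1$ neighbors suffice.
\item[(c)] Every face of $H$ has at least two corners at white vertices of degree at least three.
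\end{enumerate}
\end{definition}

Conditions like (b) are already needed in the disk \cite{Gal2}. From now on $H$ is nondegenerate. In particular there are $|W|$ red triangles, and Euler's formula gives $|W|+4g-4$ blue triangles and
\begin{equation}\label{eq:count}
 |F(G)|=|W|+6g-6,\qquad |F(H)|=|W|+2-2g .
\end{equation}

A \emph{circle pattern} assigns circles to the faces of $\wt H$ and points to its vertices, so that the ends of each edge are the two intersection points of the adjacent circles. Its centers form a \emph{convex t-embedding} onto a domain $\Omega\subset\C$ if, after collapsing the bigons, they define a homeomorphism $\wt S\to\Omega$ which sends each tile to a strictly convex, positively oriented polygon.

\subsection{The Newton polytope}

A \emph{fractional matching} is a nonnegative function on $E(H)$ with sum one at each vertex. We regard it as a $1$-chain, with edges oriented from red to white. The difference of two such chains is a cycle, so their classes modulo boundaries lie in an affine space over $H_1(S,\R)$. The \emph{Newton polytope} is the convex hull of the classes $[M]$ of perfect matchings. A \emph{lattice point} is a class which differs from these by an element of $H_1(S,\Z)$.

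\begin{lemma}\label{lem:polytope}
The interior points of the Newton polytope are the classes of strictly positive fractional matchings. Every interior lattice point is the class of a perfect matching.
\end{lemma}
\begin{proof}
By (a), the positive fractional matchings form a nonempty open convex set in the space of chains with the same boundary. By Birkhoff's theorem its closure is the convex hull of the perfect matchings. The projection to classes is onto because the faces of $H$ are disks. This gives the first claim.

If the class of a fractional matching $\theta$ is a lattice point, then $\theta-\partial u$ is integral for some function $u$ on the faces, which we may take with values in $[0,1)$. The entries of $\theta-\partial u$ exceed $-1$, so it is a perfect matching.
\end{proof}

\subsection{Ideal patterns}

A \emph{configuration} $(\rho,p)$ consists of a homomorphism $\rho:\Gamma\to\mathrm{PSL}(2,\C)$ and an equivariant map $p:\wt W\to\CP^1$ with distinct values at adjacent vertices of $\wt T$. Choose vectors $\lambda(w)$ representing the points $p(w)$, and write $\langle u,v\rangle=u_1v_2-u_2v_1$. Each triangle, with vertices $w_1,w_2,w_3$ in counterclockwise order, gives a relation
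\begin{equation}\label{eq:relation}
 K_1\lambda(w_1)+K_2\lambda(w_2)+K_3\lambda(w_3)=0,\qquad K_j=\langle\lambda(w_{j+1}),\lambda(w_{j+2})\rangle .
\end{equation}
The blue relations form a vector-relation configuration on $\wt G$ \cite{AGPR}, with edge coefficients $K_j$.

Let $w_1,\dots,w_n$ be the red polygon of a face $f$ of $G$, in counterclockwise order. Let $v_j$ be the third vertex of the blue triangle beyond the side $w_jw_{j+1}$. The M\"obius face weight of \cite{AM} is
\begin{equation}\label{eq:X}
 X(f)=(-1)^{n+1}\prod_{j=1}^n\frac{p(w_j)-p(v_j)}{p(v_j)-p(w_{j+1})}.
\end{equation}
Up to the sign in front, this is the alternating product of the coefficients around $f$. Hence $X$ determines the coefficients on $\wt G$ up to gauge, that is, up to rescaling vectors and relations.

\begin{definition}
An \emph{ideal pattern} is a configuration in which $\rho$ is the holonomy of a hyperbolic metric on the oriented surface $S$, and $p$ maps blue triangles to positively oriented and red triangles to negatively oriented triples in $\RP^1$. We write $\cP$ for the space of ideal patterns modulo $\mathrm{PSL}(2,\R)$.
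\end{definition}

Ideal triangles of both orientations also occur in \cite{Kas,GKW}. In an ideal pattern the vertices of each blue polygon are in positive cyclic order, and those of each red polygon are in negative cyclic order. The $j$-th factor in \eqref{eq:X} is positive exactly if $p(w_j)<p(w_{j+1})$, which happens for one $j$. So $X(f)>0$.

Therefore $X$ maps $\cP$ to the space $\cX$ of \emph{positive face weights}, that is, of positive functions on $F(G)$ with product one. In the same way, the alternating products of the red coefficients $|K_j|$ define a map $Y$ to the space $\cY$ of positive face weights on $H$. The space $\cP$ is open in an $(\RP^1)^W$-bundle over Teichm\"uller space. By \eqref{eq:count},
\begin{equation}\label{eq:dims}
 \dim\cP-\dim\cX=1,\qquad \dim\cP-\dim\cY=8g-7 .
\end{equation}

We use the following classical facts \cite{AB,Bers}. The quasi-Fuchsian representations form an open set, and their conjugacy classes form a complexification of Teichm\"uller space. For each of them there is an equivariant homeomorphism $\iota_\rho$ from the circle $\partial\Gamma$ onto a Jordan curve, the limit set. The point $\iota_\rho(\eta)$ is continuous in $(\rho,\eta)$ and holomorphic in $\rho$. Both components $\Omega^\pm$ of the complement are equivariantly homeomorphic to $\wt S$.

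Fix a vertex $w_0\in\wt W$, and define $\xi:\cP\to\partial\Gamma$ by $\iota_\rho(\xi)=p(w_0)$.

\begin{theorem}\label{thm:main}
To each interior lattice point $m$ of the Newton polytope belongs a connected component $\cP_m$ of $\cP$, different for different $m$, with the following properties.
\begin{enumerate}
\item The map $(X,\xi):\cP_m\to\cX\times\partial\Gamma$ is a homeomorphism. The fibers of $X$ are real analytic circles, which we call \emph{ovals}.
\item Each $(\rho,p)\in\cP_m$ determines a convex t-embedding onto $\C$ whose circle patterns have the face weights $X(\rho,p)$. Its Lorentz lift is equivariant under an isometric action of $\Gamma$ on $\R^{2,2}$ with linear part $\operatorname{Ad}\rho$.
\item Each oval is a boundary component of a holomorphic annulus of quasi-Fuchsian configurations with the same face weights. These extend to equivariant circle patterns whose circles bound closed disks in $\Omega^+$. For every choice of $\infty\in\Omega^-$, the centers form a convex t-embedding onto $\Omega^+$.
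\end{enumerate}
\end{theorem}

\begin{corollary}
For every nondegenerate $H$ there is a subgroup $\Gamma'\subset\Gamma$ of finite index such that every $X\in\cX$ is realized by a circle pattern with convex t-embedding, equivariant under a quasi-Fuchsian representation of $\Gamma'$.
\end{corollary}
\begin{proof}
The average $\theta$ of all perfect matchings is positive and rational. For a perfect matching $M$, intersection with $\theta-M$ is a homomorphism $\Gamma\to\mathbb Q$. Let $\Gamma'$ be the preimage of $\Z$. On the corresponding finite cover the class of $\theta$ is an interior lattice point, so Theorem~\ref{thm:main} applies there.
\end{proof}

\section{Slopes}\label{sec:slopes}

Fix a continuous family of hyperbolic metrics on $S$ parametrized by Teichm\"uller space \cite{EE}. Each metric identifies $\wt S$ with the upper half-plane. Geodesic rays then identify the directions at any point with $\RP^1$. In this section angles are measured in full turns.

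Let $M$ be a perfect matching of $H$. At each $w\in W$ we measure angles counterclockwise from a reference direction which points into the red corner matched to $w$. Let $a_e\in(0,1)$ be the angle of an oriented edge $e$ of $T$ at its initial vertex, and let $\bar e$ be the reversed edge.

Along an immersed path $c$, follow continuously the angle from the tangent of $c$ to a fixed point of $\RP^1$. The final angle is an increasing function $\sigma_c:\R\to\R$ of the initial one, and $\sigma_c(y+1)=\sigma_c(y)+1$. Put
\begin{equation*}
 h_e(y)=\sigma_e(y-a_e)+a_{\bar e}-\tfrac12 .
\end{equation*}
This converts an angle of a point of $\RP^1$ at the start of $e$ into an angle of the same point at the end. Since $\sigma_{\bar e}(y)=\sigma_e^{-1}(y+\frac12)-\frac12$, we have $h_{\bar e}(h_e(y))=y-1$.

For a walk $\gamma$, let $h_\gamma$ be the composition of the maps $h_e$. If $\gamma$ is closed, then $h_\gamma$ lifts a hyperbolic or trivial M\"obius transformation. So its translation number is an integer which does not depend on the metric. The next lemma is a winding number computation in the spirit of \cite{Chi}.

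\begin{lemma}\label{lem:winding}
Let $\gamma$ be a simple closed curve in $T$ or $\wt T$, with $k$ of its vertices matched to its left. If $\gamma$ bounds a disk on its left, then $h_\gamma(y)=y-1-k$. If $\gamma$ is not contractible, then $h_\gamma$ has translation number $-k$.
\end{lemma}
\begin{proof}
Let $e,e'$ be consecutive edges which enclose the angle $\alpha$ on the left. Then $a_{\bar e}-a_{e'}$ equals $\alpha-1$ if their common vertex is matched to the left, and $\alpha$ otherwise. Moreover $\alpha-\frac12$ is the change of an angle relative to the tangent when the corner is rounded off. So $h_\gamma$ has the translation number of $\sigma_c-k$, where $c$ is a smoothing of $\gamma$.

The translation number of $\sigma_c$ is an integer, hence invariant under isotopy. It is $-1$ for a small counterclockwise circle and $0$ for a closed geodesic.
\end{proof}

\begin{lemma}\label{lem:negative}
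If $[M]$ is an interior point, then $h_\gamma(y)<y$ for all $y$ and all closed walks $\gamma$ of positive length.
\end{lemma}
\begin{proof}
By induction on the length, it suffices to consider the walks $e\bar e$, which we have treated, and simple closed curves.

Suppose that $\gamma$ has length $n$ and bounds a disk on its left, containing $R$ red triangles and $V$ interior vertices. Then $k=R-V$. If $R>0$, condition (b) gives $V+n\ge R+2$. If $R=0$, then $V=0$ and $n\ge3$. So $0\le k\le n-2$. The two orientations of $\gamma$ give the maps $y-1-k$ and $y-n+1+k$, as required.

If $\gamma$ is not contractible, push it slightly to its left. The new curve crosses the edges of $H$ in the red corners on the left of $\gamma$, all in the same direction. It crosses at least one, because the faces of $H$ are disks. Its intersection number $k$ with $M$ equals that with a positive fractional matching of the same class. So $k\ge1$.
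\end{proof}

Given an ideal pattern, represent each $p(w)$ by an angle $y_w\in\R$ at $w\in W$. For $e=(w,w')$ the number $y_{w'}-h_e(y_w)$ is not an integer. Its integer part $n_e$ satisfies $n_{\bar e}=-n_e$. Modulo integral coboundaries, the cochain $n$ is independent of the choice of the $y_w$ and is locally constant on $\cP$. Let $\cP_M$ be the set where it is trivial, that is, where the angles can be chosen so that
\begin{equation}\label{eq:ineq}
 h_e(y_w)<y_{w'}\qquad\text{for all oriented edges } e=(w,w').
\end{equation}
Note that the inequality for $\bar e$ reads $y_{w'}<h_e(y_w)+1$.

To pass to another matching $M'$, we turn the reference directions. Then $n_e$ changes by the signed number of times they sweep over the ends of $e$. Up to a global sign, this is the intersection number of $e$ with the cycle $M-M'$, pushed off the white vertices. So $\cP_M$ and $\cP_{M'}$ are equal if $[M]=[M']$ and disjoint otherwise. From now on $m=[M]$ is an interior lattice point and $\cP_m=\cP_M$. We call $m$ the \emph{slope} of these patterns.

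\begin{lemma}\label{lem:topology}
The space $\cP_m$ is homeomorphic to the product of Teichm\"uller space with $\mathbb S^1\times\R^{|W|-1}$, and $\xi:\cP_m\to\partial\Gamma$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Every solution of \eqref{eq:ineq} is an ideal pattern. Indeed, around a triangle $p$ advances by less than one turn along each side. By Lemma~\ref{lem:winding} it advances by one turn in total if the triangle is blue, and by two if it is red. Two solutions give the same pattern only if they differ by an integer constant.

Number the vertices, starting with the image of $w_0$. For $i\ne j$ let $h_{ij}$ be the maximum of $h_\gamma$ over all walks from $i$ to $j$. By Lemma~\ref{lem:negative} only simple paths matter, so $h_{ij}$ is a homeomorphism which depends continuously on the metric. The system \eqref{eq:ineq} is equivalent to $h_{ij}(y_i)<y_j$ for all $i\neq j$. If $y_1,\dots,y_{k-1}$ satisfy these inequalities, then the conditions on $y_k$ are
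\begin{equation*}
 \max_{i<k}h_{ik}(y_i)<y_k<\min_{j<k}h_{kj}^{-1}(y_j).
\end{equation*}
This interval is nonempty, since $h_{kj}h_{ik}\le h_{ij}$ for $i\ne j$ and $h_{ki}h_{ik}<\mathrm{id}$. So the metric and $y_1\in\R/\Z$ are free, and each further angle ranges over a continuously varying open interval.
\end{proof}

Call an edge path in $\wt T$ \emph{monotone} if $p$ is monotone along it in the linear order of $\RP^1\setminus\{v\}$, for some point $v$.

\begin{lemma}\label{lem:monotone}
The length of monotone paths is bounded, uniformly on $\cP_m$.
\end{lemma}
\begin{proof}
Fix one metric. Erasing a closed subwalk increases $h_\gamma$, so there is $\varepsilon>0$ with $h_\gamma(y)\le y-\varepsilon$ for all closed walks of positive length. A sufficiently long walk in $T$ returns to some vertex $w$ at least $2/\varepsilon$ times. It therefore contains a closed subwalk $\gamma$ of translation number at most $-2$. For every metric we then have $h_\gamma(y_w)<y_w-1$. So $p$ advances by more than a full turn along $\gamma$, and the walk is not increasing. Decreasing paths are reversed increasing paths.
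\end{proof}

\section{Compactness}\label{sec:compact}

The following lemma is a Harnack inequality for the blue relations.

\begin{lemma}\label{lem:harnack}
Let $(\rho_k,p_k)\in\cP_m$. Let $\lambda_k$ be real vectors representing $p_k$ which satisfy blue relations whose coefficients converge in absolute value to positive limits. Let $\ell_k$ be linear forms on $\R^2$. If the sequence $\ell_k(\lambda_k(w))$ is bounded at the vertices of one blue triangle, then it is bounded at every vertex. The same holds with red in place of blue.
\end{lemma}
\begin{proof}
Suppose not. Perturb $\ell_k$ so that it vanishes at no vertex, and order the vertices by the linear order of $\RP^1\setminus\ker\ell_k$. Pass to a subsequence along which the order of the ends of each edge stabilizes, and $|\ell_k(\lambda_k(w))|$ is bounded for $w$ in a proper subset $Z\subset\wt W$ and tends to infinity for all other $w$.

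Apply $\ell_k$ to a blue relation. The three terms $b_j$ satisfy $\sum b_j=\sum b_jp_k(w_j)=0$ in an affine coordinate on $\RP^1\setminus\ker\ell_k$. So the absolute value of the middle term is the sum of the absolute values of the other two. Hence a blue triangle lies in $Z$ as soon as two of its vertices do, or its middle vertex does. Since some but not all triangles lie in $Z$, there is a triangle with exactly two vertices in $Z$.

Consider the oriented edges $(a,q)$ with $a\in Z$ and $q\notin Z$. Let $(a,q,z)$ be the triangle on the left of such an edge. Define the successor of the edge to be $(a,z)$ if $z\notin Z$, and $(z,q)$ if $z\in Z$. This is a bijection on these edges. Take an orbit through a triangle with two vertices in $Z$. Along it, $a$ changes infinitely often, since otherwise the whole orbit would circle around one vertex. Give an edge the sign $+$ if $a<q$, and $-$ otherwise.

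If $z\notin Z$, a change from $+$ to $-$ means $z<a<q$. The triangle is then positively oriented, hence blue, and its middle vertex is in $Z$. This is impossible.

If $z\in Z$, the triangle is red, so $a<z<q$, $q<a<z$ or $z<q<a$. In the first two cases the sign is kept and $a<z$. In the third it changes from $-$ to $+$.

So the sign is eventually constant, and from then on $a$ runs through an infinite increasing path. Every finite part of this path is monotone for large $k$, which contradicts Lemma~\ref{lem:monotone}. For the red relations, reverse the order.
\end{proof}

\begin{theorem}\label{thm:proper}
The maps $X:\cP_m\to\cX$ and $Y:\cP_m\to\cY$ are proper.
\end{theorem}
\begin{proof}
Let $X(\rho_k,p_k)$ converge in $\cX$. Choose positive edge weights on $G$ with these face weights which converge to positive limits. After a gauge transformation, they are the absolute values of the coefficients of the blue relations for vectors $\lambda_k$. Normalize by $\mathrm{GL}^+(2,\R)$ so that two vectors of one blue triangle form the standard basis. By Lemma~\ref{lem:harnack}, a subsequence of $\lambda_k$ converges at every vertex.

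The limit vectors of every blue triangle span $\R^2$. Otherwise, suitable multiples of a linear form which annihilates them would be bounded on this triangle and unbounded on the first one. Since the limit vectors satisfy a relation with nonzero coefficients, they are pairwise independent.

It follows that $p_k$ and $\rho_k$ converge. The limit representation is Fuchsian, because these representations form a closed set \cite{Gol}. Each side of a red polygon is a side of a blue triangle, so it has distinct ends in the limit. As the vertices of a red polygon are cyclically ordered, they all remain distinct. So the limit lies in $\cP$, hence in $\cP_m$. The proof for $Y$ is the same.
\end{proof}

\section{Deformations and ovals}\label{sec:ovals}

\subsection{The linearized problem}

For $(\rho,p)\in\cP_m$, let $\cL$ be the space of maps $x$ from the vertices of $\wt H^*$ to real $2\times2$ matrices, modulo constants, such that
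\begin{enumerate}
\item[(L1)] the image of $x(f)-x(f')$ lies in the line $p(w)$ whenever $f,f'$ are vertices of the white tile $w$;
\item[(L2)] $x(\gamma f)-x(\gamma f')=\rho(\gamma)(x(f)-x(f'))\rho(\gamma)^{-1}$ for all $f,f'$ and all $\gamma\in\Gamma$.
\end{enumerate}
We write $x^\dagger=(\tr x)I-x$ for the adjugate. Condition (L1) says that $x(f)^\dagger\lambda(w)$ depends only on $w$.

\begin{lemma}\label{lem:kernel}
There is an injective linear map $\ker dX\to\cL$. In particular $\cL\ne0$.
\end{lemma}
\begin{proof}
Along a vector in $\ker dX$, the blue coefficients change by an infinitesimal gauge transformation of $\wt G$. After rescaling, the derivative $\dot\lambda$ therefore satisfies the same blue relations as $\lambda$. So each face $f$ of $\wt H$ has a unique matrix $x(f)$ with $\dot\lambda=x(f)^\dagger\lambda$ on its blue polygon. This gives (L1).

The rescaling is unique up to a constant. So $\dot\lambda$ is equivariant up to adding a constant matrix times $\lambda$, which gives (L2). If $x$ is constant, the deformation is an infinitesimal M\"obius transformation. Finally, $\ker dX\neq0$ by \eqref{eq:dims}.
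\end{proof}

By \eqref{eq:relation}, the increments of $x\in\cL$ along the sides of a red tile $r$ are
\begin{equation}\label{eq:increments}
 K_j\,\lambda(w_j)\otimes\mu_r,\qquad j=1,2,3,
\end{equation}
for a linear form $\mu_r$ on $\R^2$. This is the description of an origami surface by two discrete holomorphic functions that is used in \cite{KLRR,CLR1,Gal1}. Using $\Gamma$-invariant parametrizations of the tiles, we extend $x$ to $\wt S$. The extension is affine on red tiles, and on a white tile it is the cone over the boundary from the mean of the vertex values.

For $v\in\R^2\setminus\{0\}$ put $x_v(z)=x(z)v$. This map sends the white tile $w$ into a line of direction $p(w)$, as in the T-graphs of \cite{KS}. It sends the red tile $r$ to a translate of $\mu_r(v)\Delta_r$, where $\Delta_r$ is the triangle with sides $K_j\lambda(w_j)$. We call this image a \emph{proper triangle} if $\mu_r(v)\ne0$. Otherwise we say that $r$ \emph{collapses}. All proper triangles are negatively oriented, because $K_1K_2K_3<0$.

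\begin{lemma}\label{lem:open}
If $x\in\cL$ is nonzero, then the image of $x_v$ is open for every $v\ne0$.
\end{lemma}
\begin{proof}
The vectors $v$ with $x_v$ constant form an invariant subspace, which is zero because $\rho$ is irreducible. Each edge which does not collapse is a side of a proper triangle. It follows that the image is the union of the proper triangles.

Let $q$ be a point of the image which is interior to no proper triangle. Each proper triangle containing $q$ occupies a sector at $q$, which is a corner or a half-plane. The counterclockwise boundary ray of such a sector runs along a side shared with a white tile. The boundary of that tile maps to a closed path in a line. So the beginning of the ray is also covered by a side traversed in the opposite direction. The proper triangle at this second side gives a next sector, which starts at the ray.

Continue in this way. Along consecutive corners, the rays have directions $p(w_1),p(w_2),\dots$ for an edge path in $\wt T$. By Lemma~\ref{lem:monotone}, a bounded number of consecutive sectors has total angle at least $\pi$. So the sectors cover a neighborhood of $q$.
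\end{proof}

\subsection{Positivity}

A point $z$ of the upper half-plane $\wt S$ defines the norm $|v|_z^2=|v_1-zv_2|^2/\operatorname{Im}z$ on $\R^2$. These norms are equivariant and satisfy $|\langle u,v\rangle|\le|u|_z|v|_z$. Moreover $|v|_z$ decays exponentially along geodesic rays to $[v]$. By (L2) and compactness of $S$,
\begin{equation}\label{eq:local}
 |x_v(z)-x_v(z')|_z\le C|v|_z\qquad\text{if } d(z,z')\le1 .
\end{equation}
Hence we can define, with the limit taken along any ray to $[v]$,
\begin{equation*}
 \Phi_x(z,v)=\langle v,x(z)v\rangle-\lim_{z'\to[v]}\langle v,x(z')v\rangle .
\end{equation*}
The convergence is locally uniform in all data. Thus $\Phi_x(z,v)/|v|_z^2$ is a continuous function on the compact space $(\wt S\times\RP^1)/\Gamma$, and it depends continuously on $(\rho,x)$. Note that $\Phi_x(\cdot,v)$ is determined by its increments and the bound $O(|v|_z^2)$.

We call $x$ \emph{positive} if $\Phi_x>0$ everywhere. This notion is modeled on Mess's invariant domains in $\R^{2,1}$ \cite{Mess}.

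\begin{lemma}\label{lem:perron}
If $x\ne0$ and $\Phi_x\ge0$, then $x$ is positive. If $\cL$ contains a positive element, then $\dim\cL=1$.
\end{lemma}
\begin{proof}
A zero of $\Phi_x$ would be a minimum of the linear form $\langle v,\cdot\rangle$ on the image of $x_v$, which is open. Now let $x$ be positive, let $x'\in\cL$, and let $s$ be the minimum of $\Phi_{x'}/\Phi_x$. Then $\Phi_{x'-sx}$ is nonnegative and has a zero, so $x'=sx$.
\end{proof}

\begin{lemma}\label{lem:seed}
At some point of $\cP_m$ there is a positive $x\in\cL$ with $x(\gamma z)=\rho(\gamma)x(z)\rho(\gamma)^{-1}$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Suppose that $Y:\cP_m\to\cY$ is a submersion. By Theorem~\ref{thm:proper} and Ehresmann's theorem, it is a fiber bundle over a contractible base. By \eqref{eq:dims}, $\cP_m$ is then homotopy equivalent to a closed manifold of dimension $8g-7>1$. Its top homology with coefficients in $\Z/2$ contradicts Lemma~\ref{lem:topology}. So at some point $\sum_f u(f)\,d\log Y(f)=0$ for a nonconstant function $u$ on $F(H)$. Equivalently, the nonzero cycle $\varphi=\partial u$ satisfies
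\begin{equation}\label{eq:critical}
 \sum_{e\in E(H)}\varphi_e\,d\log|K_e|=0 .
\end{equation}
At a red vertex $r$ the three values $\varphi_j$ sum to zero. So there is a unique form $\mu_r$ with $K_j\mu_r(\lambda(w_j))=\varphi_j$. Let $\omega_e$ be the matrices \eqref{eq:increments}. They are equivariant, and $\tr\omega=\varphi$.

Let $\beta$ be an equivariant $\mathfrak{sl}_2(\R)$-valued $1$-cochain on $\wt H$ which is closed around every face. Write $\beta=dB$ for a function $B$ on the vertices. Then $\dot\lambda(w)=B(w)\lambda(w)$ defines a tangent vector to $\cP_m$, in which $\rho$ varies by the period cocycle of $B$. Since $B(r)$ is traceless, we may compute the derivatives $\dot K_j$ at $r$ from the variations $(B(w_j)-B(r))\lambda(w_j)=\beta_j\lambda(w_j)$ instead. Differentiating \eqref{eq:relation} and applying $\mu_r$ gives
\begin{equation*}
 \sum_j\varphi_j\dot K_j/K_j=-\sum_j\tr(\beta_j\omega_j).
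\end{equation*}
By \eqref{eq:critical}, $\sum_e\tr(\beta_e\omega_e)=0$. So the traceless part of $\omega$ annihilates the kernel of the coboundary map on equivariant $1$-cochains. It therefore lies in the image of the transpose, that is, it equals $\partial x_0$ for an equivariant function $x_0$ on the faces of $\wt H$. Then $x=x_0+\frac12uI$ is equivariant and has the increments $\omega$. It is a nonzero element of $\cL$.

No matrix $x(z)$ has a real eigenvalue. Otherwise, by compactness of $S$, there would be a largest one, say $x(z)v=sv$. By Lemma~\ref{lem:open}, $x_v$ would also take the value $(s+\varepsilon)v$ for some $\varepsilon>0$, a contradiction. So $\langle v,x(z)v\rangle$ never vanishes. By equivariance it is $O(|v|_z^2)$, hence equal to $\Phi_x$. Thus $x$ or $-x$ is positive.
\end{proof}

\begin{theorem}\label{thm:submersion}
At every point of $\cP_m$ the space $\cL$ is spanned by a positive element. The map $X:\cP_m\to\cX$ is a fiber bundle whose fibers are real analytic circles.
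\end{theorem}
\begin{proof}
Let $U\subset\cP_m$ be the set where $\cL$ contains a positive element. It is nonempty by Lemma~\ref{lem:seed}. We normalize elements of $\cL$ by the norm of their increments on representatives of the edges. A limit of normalized positive elements is nonzero and has $\Phi\ge0$. So $U$ is closed by Lemma~\ref{lem:perron}.

Now let a sequence converge to a point of $U$. At each term there is a normalized element of $\cL$, by Lemma~\ref{lem:kernel}. Every limit of these elements is positive up to sign, by Lemma~\ref{lem:perron}. Hence so are almost all of them, and $U$ is open. Since $\cP_m$ is connected, $U=\cP_m$.

It follows that $\dim\ker dX=1$. So $X$ is a proper real analytic submersion, hence a fiber bundle. Its fibers are closed $1$-manifolds which are homotopy equivalent to $\cP_m$.
\end{proof}

\subsection{Motion along an oval}

Let $(\rho_s,p_s)$, $s\in\R/\Z$, be a regular real analytic parametrization of an oval, normalized by fixing the three points of one blue triangle. We orient it so that its velocity in $\cL$ is positive. It extends holomorphically and injectively to small values of $|\operatorname{Im}s|$. There $\rho_s$ is quasi-Fuchsian, and the face weights are constant by the identity theorem.

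Fix a real $s_0$, with velocity $x$. Near $s_0$ we can choose vectors $\lambda_s$, holomorphic in $s$ and real for real $s$, which satisfy the same blue relations as $\lambda_{s_0}$. For each face $f$ of $\wt H$ there is then a matrix $g_f(s)$ with $\lambda_s=g_f(s)\lambda_{s_0}$ on its blue polygon. We have
\begin{equation}\label{eq:g}
 g_f(s)=I+(s-s_0)x(f)^\dagger+O(|s-s_0|^2),\qquad g_{\gamma f}(s)=\rho_s(\gamma)g_f(s)\rho_{s_0}(\gamma)^{-1},
\end{equation}
where the second identity holds up to a scalar.

\begin{lemma}\label{lem:speed}
Let $\eta\in\partial\Gamma$, and let the vector $v(s)$ represent the point $g_f(s)^{-1}\iota_{\rho_s}(\eta)$. Then $\langle v,\dot v\rangle=\Phi_x(f,v)>0$ at $s=s_0$.
\end{lemma}
\begin{proof}
The left side is a function of $(f,v)$, homogeneous of degree two in $v$. By \eqref{eq:g} it is invariant under $\Gamma$, and it has the same increments in $f$ as $-\langle v,x^\dagger v\rangle=\langle v,xv\rangle$. For fixed $f$ it is bounded on unit vectors, by Cauchy's estimate. Hence it is $O(|v|_f^2)$, and these properties determine $\Phi_x$.
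\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Theorem~\ref{thm:submersion} and Lemma~\ref{lem:topology}, the map $\xi$ has degree $\pm1$ on each oval. Let $f$ be a face at $w_0$ and let $\eta\in\partial\Gamma$. The point $g_f(s)^{-1}p_s(w_0)$ is constant. By Lemma~\ref{lem:speed}, whenever $\iota_{\rho_s}(\eta)$ meets $p_s(w_0)$, it crosses it transversally and always in the same direction. So this happens exactly once. Thus $(X,\xi)$ is a continuous proper bijection, hence a homeomorphism.
\end{proof}

\section{Lorentz lifts}\label{sec:lorentz}

Fix $(\rho,p)\in\cP_m$ and a positive $x\in\cL$. There are constants $c,C>0$ with
\begin{equation}\label{eq:twosided}
 c|v|_z^2\le\Phi_x(z,v)\le C|v|_z^2 .
\end{equation}

\begin{lemma}\label{lem:degree}
For every $v\ne0$, the map $x_v$ is a proper map of degree $-1$ onto an open half-plane. Its proper triangles have disjoint interiors.
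\end{lemma}
\begin{proof}
Conjugate so that $v=(1,0)$. Add a constant to $x$ so that $x_v=(x^1,\Phi)$ with $\Phi=\Phi_x(\cdot,v)$, and write $z=a+ib$. By \eqref{eq:twosided}, $\Phi$ is comparable to $1/b$. By \eqref{eq:local}, the function $x^1-a\Phi$ changes by a bounded amount over unit distance, so it is $O(1+d(z,i))$.

Both estimates hold along the linear homotopy from $x_v$ to the map $(a/b,1/b)$. If the value stays in a compact subset of the upper half-plane, they bound first $b^{\pm1}$ and then $|a|$, because $d(z,i)$ grows only logarithmically in $|a|$. So the homotopy is proper and the degree is $-1$. All proper triangles are negatively oriented, so a generic point lies in exactly one of them.
\end{proof}

A \emph{cluster} is a connected component of the subcomplex of $\wt H^*$ formed by the cells on which $x_v$ is constant.

\begin{lemma}\label{lem:convex}
The corners of proper triangles at a cluster have total angle at least $\pi$. The map $x$ sends every tile other than a bigon onto a strictly convex planar polygon.
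\end{lemma}
\begin{proof}
Let $f$ be a vertex of $\wt H^*$ with blue polygon $w_1,\dots,w_n$. Let $r$ be the red triangle beyond the side $w_jw_{j+1}$. The angle of $\Delta_r$ at $f$ is the arc between the directions $p(w_j)$ and $p(w_{j+1})$ which avoids the direction of the third side. By the orientation of $r$, this is the positive arc from $p(w_j)$ to $p(w_{j+1})$. So the red angles at $f$ sum to $\pi$.

A cluster is finite by Lemma~\ref{lem:degree}. It has no holes: the image of a hole has signed area zero, so all red tiles in it would collapse. Suppose that the cluster has $N$ vertices, $R$ red tiles and $V$ white tiles. It has $3R$ edges, so $N-2R+V=1$. The corners of proper triangles at it have total angle
\begin{equation*}
 \pi(N-R)=\pi(1+R-V).
\end{equation*}
All neighbors of its white tiles belong to the cluster, so $R\ge V$ by (b). This gives the first claim.

The total angle is at most $2\pi$ by Lemma~\ref{lem:degree}, so $R\le V+1$. By (b), the white tiles of the cluster are bigons, and they join its red tiles to a tree. If $R>0$, then $N=R+2$. So the cluster is a triangulated polygon with distinct vertices, whose diagonals are the bigons.

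Let $w$ be a white tile other than a bigon. Let $r,r'$ be the red tiles at two consecutive sides of $w$, meeting at $f$. If both collapse, they are joined around $f$ by a fan of red tiles and bigons, which contains all corners at $f$ except the one of $w$. This contradicts (c). Since $v$ is arbitrary, $\mu_r$ and $\mu_{r'}$ are linearly independent. Every cluster with a red tile has such a tile $w$ at its boundary, so no form $\mu_r$ is zero. Thus $x$ embeds the red tiles.

The boundary of $w$ maps to a closed polygon in a plane parallel to $\lambda(w)\otimes(\R^2)^*$, and its consecutive sides are not parallel. Every linear function on this plane is given by evaluation at some $v$. Two sides traversed in the same direction by $x_v$ cannot have overlapping images, because their proper triangles would overlap. So a generic line meets the polygon at most twice, and the polygon is strictly convex.
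\end{proof}

\begin{lemma}\label{lem:sign}
For fixed $z$ we have $\det(x(z)-x(z'))\to-\infty$ as $z'\to\infty$. Moreover, let $w,r,r',f$ be as in the last proof, let $f'$ be the other end of the side between $w$ and $r'$, and let $z$ be interior to $r$. Then $\det(x(z)-x(f'))<0$.
\end{lemma}
\begin{proof}
Conjugate so that $z=i$ and $z'=ie^d$, and put $A=x(z')-x(z)$. For the two basis vectors, \eqref{eq:twosided} gives $A_{21}\le Ce^{-d}-c$ and $-A_{12}\ge ce^d-C$. By (L2), $\tr A=O(1+d)$. Hence $\det A\le\frac14(\tr A)^2-A_{12}A_{21}\to-\infty$.

Let $v_0$ span the kernel of $\mu_r$. As $r'$ does not collapse under $x_{v_0}$, we can choose a generic linear form $\ell$ with $\ell(x_{v_0}(f'))>\ell(x_{v_0}(z))$. At every cluster the corners are disjoint and have total angle at least $\pi$. So some edge leaving the cluster strictly increases $\ell\circ x_{v_0}$. This gives an edge path from $f'$ to infinity along which $\ell\circ x_{v_0}$ does not decrease.

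For $z'$ on this path, $x(z)-x(z')$ is invertible. It does not annihilate $v_0$, by the choice of the path. If $v$ is not parallel to $v_0$, then $x_v(z)$ is interior to a proper triangle while $x_v(z')$ lies on the boundary of one, so they differ by Lemma~\ref{lem:degree}. The determinant therefore has constant sign along the path, and it is eventually negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Identify $\R^2$ with $\C$, and define $t,o:\wt S\to\C$ by
\begin{equation}\label{eq:to}
 x\,u=o\,u+\overline{t\,u},\qquad\text{so that}\qquad x^\dagger u=\bar o\,u-\overline{t\,u},\qquad -\det x=|t|^2-|o|^2 .
\end{equation}
If $\mu(u)=\operatorname{Re}(\bar\nu u)$, then the matrix $a\otimes\mu$ has $\bar t=a\nu/2$ and $o=a\bar\nu/2$. By Lemma~\ref{lem:convex}, $t$ maps all tiles other than bigons to strictly convex polygons. The red ones are positively oriented.

In the situation of Lemma~\ref{lem:sign}, put $x(f)=0$. Write the sides of $w$ along $r$ and $r'$ as $\lambda\otimes\mu$ and $\lambda\otimes\mu'$, and write $x(z)=a\otimes\mu$. Then
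\begin{equation*}
 \langle\lambda,a\rangle\langle\nu,\nu'\rangle=\det(a\otimes\mu-\lambda\otimes\mu')<0 .
\end{equation*}
So $a\nu$ and $\lambda\nu'$ lie on opposite sides of the line $\R\lambda\nu$. This means that the images of $r$ and $w$ lie on opposite sides of their common edge. Hence the white tiles are positively oriented too.

By Lemma~\ref{lem:sign}, $t$ is proper, and $|t-t(z)|>|o-o(z)|$ on large loops. So $\bar t$ has the same winding number as the map $x_1=o+\bar t$, which is $-1$ by Lemma~\ref{lem:degree}. After collapsing the bigons, $t$ is thus a proper branched covering of degree one, that is, a homeomorphism onto $\C$.

On each tile $o$ is an isometric function of $t$. It preserves orientation on white tiles and reverses it on red tiles. So $o$ is the origami map and $x$ is the Lorentz lift, which is equivariant by (L2).

Choose the additive constant so that $o(f)\ne0$ at all vertices. The circles with centers $t(f)$ and radii $|o(f)|$ form a circle pattern, whose points are the zeros of these isometries. The point of a white vertex $w$ is
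\begin{equation*}
 t(f)-o(f)\,\overline{\lambda(w)}/\lambda(w)=-\overline{x(f)^\dagger\lambda(w)}\,\big/\,\lambda(w).
\end{equation*}
The numerator and the denominator both satisfy the blue relations of $(\rho,p)$. So the pattern has the same face weights as $(\rho,p)$.
\end{proof}

\section{Quasi-Fuchsian circle patterns}\label{sec:qf}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We use the notation of \eqref{eq:g} and take $s=s_0+i\varepsilon$ with small $\varepsilon>0$. Each smallness condition below concerns finitely many faces and is uniform in $s_0\in\R/\Z$. Let $\Omega^\pm$ be the component containing $\pm i$. Let $D_f$ be the image of the closed upper half-plane under $g_f(s)$. These disks are equivariant under $\rho_s$, and $\partial D_f$ contains the white points of $f$.

\emph{The disks lie in $\Omega^+$.} By Lemma~\ref{lem:speed}, the coordinate $v_1/v_2$ of $g_f(s)^{-1}\iota_{\rho_s}(\eta)$ decreases along real $s$. Its speed on $\RP^1$ is bounded below uniformly in $\eta$. Since the point is holomorphic in $s$, it lies in the open lower half-plane for small $\varepsilon$. So for $f$ in a set of orbit representatives, $D_f$ contains $i$ and misses the limit set. By equivariance, all disks lie in $\Omega^+$.

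\emph{Local convexity.} First let $-i$ be the point at infinity. That is, we use the coordinate $u'/u$, where $u'=\lambda_1-i\lambda_2$ and $u=\lambda_1+i\lambda_2$ for $\lambda\in\C^2$. The real plane $g_f(s)\R^2$ is a graph
\begin{equation}\label{eq:graph}
 u'=t_s(f)\,u+o_s(f)\,\bar u,
\end{equation}
and $\partial D_f$ has center $t_s(f)$ and radius $|o_s(f)|$. By \eqref{eq:g}, on this plane $u'=\bar u+2i\varepsilon\,\overline{x(f)^\dagger u}+O(\varepsilon^2)$. Together with \eqref{eq:to} this gives
\begin{equation*}
 t_s(f)=-2i\varepsilon\,t(f)+O(\varepsilon^2),
\end{equation*}
where $t$ is the t-embedding of part (2). So around each orbit representative $f$, the tiles other than bigons are strictly convex, are positively oriented, and have total angle $2\pi$.

Now move the point at infinity within the connected set $\Omega^-$. It never meets a circle, so the centers move continuously. Three centers are collinear if the circles belong to a pencil, and the converse holds for circles with a common point. The circles of a white tile have the common point $p_s(w)$. For a red tile, the three planes $g_f(s)\R^2$ lie in the real span of three vectors $\lambda_s(w_j)$. This is a real hyperplane of $\C^2$, and its complex line is a common point of the circles. Since belonging to a pencil is M\"obius invariant, no three vertices of a tile become collinear. So the local statement holds for every $\infty\in\Omega^-$. By equivariance it holds at every vertex $f$.

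\emph{The circles form a pattern.} Write the planes in the form \eqref{eq:graph} for the chosen point at infinity. Their increments along edges are real linear maps of rank one. Around a white tile these have a common kernel. Around a red tile they have distinct kernels and sum zero, hence a common image. So $o_s$ is an isometric function of $t_s$ on each tile, with opposite orientations for the two colors. As in part (2), the zeros of these isometries are the points of a circle pattern. The white points are $p_s(w)$.

\emph{Embedding.} Let $\Psi:\wt S\to\Omega^+$ be an equivariant, orientation preserving homeomorphism. The translates of a compact subset of the bounded domain $\Omega^+$ have diameters tending to zero. Hence $|t_s(z)-\Psi(z)|\to0$ as $z\to\infty$. So the image under $t_s$ of a large loop winds once around a given point of $\Omega^+$, and does not wind around a given point of $\Omega^-$. After collapsing the bigons, $t_s$ is an orientation preserving local homeomorphism. It therefore covers $\Omega^+$ exactly once and misses $\Omega^-$. Being open, it also misses the limit set.
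\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Trivalent graphs}

Let $H$ be a trivalent bipartite graph on $S$ whose faces are disks, and suppose that $\wt H$ has girth at least six. Any triangulation of the blue polygons gives a bicolored triangulation $T$. The fractional matching $\theta\equiv\frac13$ shows (a), and (c) is clear. For (b) we may assume that $A$ and its $n$ neighbors span a connected graph. If it is a tree, then $n=2|A|+1$. Otherwise Euler's formula gives $3|A|\le\frac32(|A|+n-2)$. So $H$ is nondegenerate.

Suppose that the faces of $H$ can be properly colored with three colors. Label the colors $0,\frac13,\frac23$ in the appropriate cyclic order. This gives a function $u$ for which $\theta-\partial u$ is integral, so $[\theta]$ is an interior lattice point. Thus Theorem~\ref{thm:main} applies to the dual of every tessellation generated by reflections in a hyperbolic triangle with angles at most $\pi/3$, modulo any orientable surface subgroup.

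\subsection{Hyperbolic surfaces}

At the point found in Lemma~\ref{lem:seed}, the vectors $\lambda+s\,x^\dagger\lambda$ satisfy the blue relations and are equivariant under the same $\rho$ for all $s$. By analyticity, the conjugacy class of $\rho$ is constant on that oval and on its annulus. Hence every nondegenerate graph with an interior lattice point also carries a circle pattern with convex t-embedding on a closed \emph{hyperbolic} surface, for suitable face weights.

\begin{remark}
One should not expect hyperbolic patterns to realize all weights. Consider the middle example of \cite[Figure~7]{AM}, on the once-punctured torus. Both interior white points are intersection points of lifts of the horocycle. So the weights depend only on the hyperbolic structure and the size of the horocycle, which are three parameters. But $G$ has five faces, and thus at least four independent face weights. A punctured version of Theorem~\ref{thm:main}(3) remains open.
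\end{remark}

\end{document}
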